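# Which deviations from structural assumptions can be estimated at the parametric rate? A characterization for nonstationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many measures of deviation from a structural assumption are integrals $\iint\Phi(F_{u,\omega})\,d\omega\,du$ of the time-varying spectral density operator of a locally stationary process. We determine which of them can be estimated at the rate $T^{-1/2}$. For multivariate processes whose spectrum has $s\ge2$ derivatives, and for each locally Lipschitz $\Phi$, this is possible if and only if the second differences of $\Phi$ with step $x$ are $O(x^{1+1/s}\log^{1/2+1/s}(1/x))$. The criterion extends to functions of the leading eigenvalues in infinite dimension. For dynamic principal components, separable components and canonical coherence without eigengaps, the minimax rate is exactly $T^{-s/(2s+2)}(\log T)^{-(s+2)/(2s+2)}$. We also construct pivotal tests that keep their level when eigenvalues coincide and have parametric power when they are separated.

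## 1. Introduction

Let $X_1,\dots,X_T$ be observations of a locally stationary process in a separable Hilbert space $\mathcal H$, with spectral density operator $F_{u,\omega}$ at rescaled time $u$ and frequency $\omega$. Such data are often analysed as if $F$ had low rank or were separable. Van Delft and Dette (2024) proposed to measure the resulting loss by functionals of $F$. Three of their four measures are integrals
$$\theta_\Phi=\int_0^1\int_\Omega\Phi(F_{u,\omega})\,d\omega\,du\tag{1.1}$$
or ratios of such integrals, where $\Omega\subseteq[0,\pi]$ is an interval of positive length. Their theory requires analytic dependence on $F$ and separated eigenvalues, and its rates are slower than $T^{-1/2}$. It leaves open whether these restrictions come from the method or from the problem.

In this paper we answer this question for measures of the form (1.1). Section 2 introduces the model and the measures, Section 3 contains the estimator and the main results, and Section 4 treats inference. There are three contributions.

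1. **A necessary and sufficient condition for the parametric rate.** Theorem 3.2 bounds the minimax risk by the modulus of smoothness of $\Phi$, and conversely bounds the modulus by the risks. This gives an exact criterion for each individual integrand. Earlier work gives sufficient conditions, or thresholds that are sharp for the worst functional in a smoothness class (Ibragimov, Nemirovski and Khasminskii, 1986; Birgé and Massart, 1995; Koltchinskii and Li, 2023). For locally stationary series, the parametric rate is known for linear spectral functionals (Dahlhaus and Polonik, 2009) and smooth functions of local moments (Mies, 2023). General integrands have been studied in discrete and sequence models, where the parameter has no smoothness (Fukuchi and Sakuma, 2018; Collier and Comminges, 2019). We know of no published criterion of the present kind for a smooth signal, even in Gaussian white noise.

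2. **Exact rates for measures of model deviation.** For the squared distance to an arbitrary closed set of matrices there are only two possibilities: the parametric rate, or
$$\delta_T=T^{-s/(2s+2)}(\log T)^{-(s+2)/(2s+2)}.$$
Uniqueness of the best approximation decides between them (Theorem 3.3). For function-valued processes without eigengaps, $\delta_T$ is the exact rate for all three measures above (Theorem 3.4). We build on the polynomial approximation and moment matching method of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). For the $L_1$-norm over Hölder balls in white noise, that method left a logarithmic gap (see Han, Jiao and Mukherjee, 2020). The analogue of its upper bound here is $(T\log T)^{-s/(2s+2)}$, which exceeds $\delta_T$. We close the gap in our setting by combining several resolutions.

3. **Pivotal inference without eigengaps.** Theorem 4.1 gives a test of whether $d$ components explain a prescribed share of the variation, with no condition on multiplicities. It needs $4+\epsilon$ moments and no summability condition on the coordinates of the process.

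All proofs are in the appendix.

**Notation.** The space $\mathcal H$ is real, and operators act on its complexification. Schatten norms are written $\|\cdot\|_{S_r}$. Let $\mathbb S$ be the real Hilbert space obtained by completing the self-adjoint trace-class operators in the norm
$$|A|=\big(\|A\|_{S_2}^2+|\operatorname{Tr}A|^2\big)^{1/2}\le\sqrt2\,\|A\|_{S_1}.$$
Eigenvalues $\lambda_j$ and singular values $\sigma_j$ are listed in decreasing order with multiplicity. The $L^q$-norm of a random element is $\|\cdot\|_q$. Constants $c,C>0$ do not depend on $T$ or on the process within its class. Put
$$h=h_T=(\log T/T)^{1/(2s+2)},\qquad \rho=\rho_T=h^s .$$
Then $\delta=\delta_T=\rho/\log T$ and $h\rho=(\log T/T)^{1/2}$.

## 2. Structural assumptions

### 2.1 Locally stationary processes

Fix an integer $s\ge2$ and a number $p>4$. Let $(\epsilon_t)$ be i.i.d., let $X_t$ be a function of $(\epsilon_t,\epsilon_{t-1},\dots)$, and let $X^{(u)}_t=G(u,\epsilon_t,\epsilon_{t-1},\dots)$, $u\in[0,1]$, be centred stationary processes. A subscript $\{r\}$ means that $\epsilon_r$ is replaced by an independent copy. Following Wu (2005), set $\nu_u(k)=\|X_k^{(u)}-X^{(u)}_{k,\{0\}}\|_p$. Define
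$$C_k^{(u)}=\mathbb E(X_k^{(u)}\otimes X_0^{(u)}),\qquad F_{u,\omega}=\frac1{2\pi}\sum_{k\in\mathbb Z}C^{(u)}_ke^{-\mathrm ik\omega}.$$

**Definition 2.1.** For a bounded set $\mathcal K\subset\mathbb S$ and $R\ge1$, the class $\mathcal P_T(\mathcal K,R)$ consists of all such processes with the following properties.

- (i) $\|X_t-X_t^{(t/T)}\|_p\le R/T$ and $\|X_t^{(u)}-X_t^{(v)}\|_p\le R|u-v|$.
- (ii) $\sum_{k\ge0}(1+k)^4\nu_u(k)^2\le R^2$ for every $u$.
- (iii) $F$ takes values in $\mathcal K$, and its partial derivatives of total order at most $s$ are continuous and bounded by $R$ in trace norm.

The minimax risk is
$$\mathcal R_T(\Phi;\mathcal K,R)=\inf_{\hat\theta}\ \sup_{\mathcal P_T(\mathcal K,R)}\mathbb E|\hat\theta-\theta_\Phi| .$$

### 2.2 Measures of model deviation

A structural assumption is a nonempty closed set $\mathcal M$ of self-adjoint operators. Deviation from it is measured by (1.1) with
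$$\Phi_{\mathcal M}(A)=\inf_{B\in\mathcal M}\|A-B\|_{S_2}^2.\tag{2.1}$$
The following measures are due to van Delft and Dette (2024).

- **Dynamic principal components.** The variation explained by $d$ components is $s_d=\theta_\Phi/\theta_{\operatorname{Tr}}$, with $\Phi=\lambda_1+\dots+\lambda_d$.
- **Separable components.** For $\mathcal H=\mathcal H_1\otimes\mathcal H_2$, let $\tilde\sigma_j(A)$ be the singular values of $A$ viewed in $S_2(\mathcal H_1)\otimes S_2(\mathcal H_2)$. Then $s_d=\theta_\Phi/\theta_{\|\cdot\|^2_{S_2}}$, with $\Phi=\tilde\sigma_1^2+\dots+\tilde\sigma_d^2$.
- **Canonical coherence.** For $\mathcal H=\mathcal H_1\oplus\mathcal H_2$, let $A^{ij}$ be the blocks of $A$. Then $s_d=\theta_\Phi$, with $\Phi(A)=\sigma_d(A^{12})/\{\lambda_d(A^{11})\lambda_d(A^{22})\}^{1/2}$.

In each case, $\mathcal K_{d,R}$ denotes the set of $A\ge0$ with $\operatorname{Tr}A\le R$ for which the $d$th eigenvalues or singular values appearing in $\Phi$ are at least $1/R$. Ties are allowed.

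## 3. Methodology

### 3.1 Technical assumptions

The estimator needs a local approximation of $\Phi$ by a power series.

**Assumption 3.1.** The function $\Phi$ is Lipschitz on $\mathcal K$. The sequence $\varepsilon_T>0$ satisfies $\varepsilon_t\le C(T/t)^\beta\varepsilon_T$ for $2\le t\le T$ and some $\beta<1$. For every $D\ge1$ there is a constant $C_D$ such that the following holds with $\varepsilon=C_D\varepsilon_T$, for all large $T$ and all $A\in\mathcal K$. There are $G_A\in\mathbb S$ and $k$-linear forms $P_{A,k}$ with
$$|G_A|\le C_D,\qquad\|P_{A,k}\|\le\frac{\varepsilon}{k!\,(D\delta)^k},$$
such that, for all $B\in\mathcal K$ with $|B-A|\le D\rho$,
$$\Big|\Phi(B)-\Phi(A)-\langle G_A,B-A\rangle-\sum_{k\ge2}P_{A,k}(B-A,\dots,B-A)\Big|\le\varepsilon .$$

For example, if $\Phi$ has an $a$-Hölder gradient on $\mathbb S$, we may take $P_{A,k}=0$ and $\varepsilon_T=\rho_T^{1+a}$.

### 3.2 Estimation

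**Blocks.** Let $L=\lceil T^{0.3}\rceil$, $m=\lceil T^{0.4}\rceil$ and $\ell=\lceil T^{0.45}\rceil$. For $1\le b\le T/\ell$, put $u_b=b\ell/T$ and $J_b=\{t:(b-1)\ell+m<t\le b\ell-L\}$. Define
$$\hat C_{b,k}=\frac1{|J_b|}\sum_{t\in J_b}X_{t+k}\otimes X_t\quad(k\ge0),\qquad \hat C_{b,-k}=\hat C_{b,k}^*,\qquad I_b(\omega)=\frac1{2\pi}\sum_{|k|\le L}\hat C_{b,k}e^{-\mathrm ik\omega}.$$
Fix an even $C^\infty$ window $w$, supported in $[-1,1]$ and equal to one near zero. Let $I_{b,g}$ be $I_b$ with the factor $w(gk)$ inserted in the sum.

**Local estimators.** Let $K_0=\lceil8\log T\rceil$, $\gamma=1/(100s^2)$ and $K=\lfloor\gamma\log_2T\rfloor$. Let $b_0$ be the first block with $u_{b_0}\ge4h$. Fix $b\ge b_0$ and $\omega$.

Given $1\le q\le K_0$ and an interval $U$ of length $g$, fit a polynomial of degree $s-1$ by least squares to the points $(u_{b'},I_{b',g}(\omega))$ with $u_{b'}\in U$ and $b'\equiv q\pmod{K_0}$. Denote its value at $u_b$ by

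- $\tilde F_q$, if $U=(u_b-3h,u_b-2h]$;
- $\hat F_{q,j}$, if $U=(u_b-2^{-j}h,u_b]$, where $0\le j\le K$.

**Pilot.** Enumerate a countable dense subset of $\mathcal K$. To each element assign the smallest radius of a closed ball around it that contains more than half of the $\tilde F_q$. The pilot $A=A_b(\omega)$ is the first element whose radius is within $\rho$ of the infimum.

**Correction.** Put $Z_{q,0}=\hat F_{q,0}-A$ and $Z_{q,j}=\hat F_{q,j}-\hat F_{q,j-1}$ for $j\ge1$. With $D$ as fixed in Appendix B, let
$$Q_b(\omega)=\sum_{k=2}^K\ \sum_{j_1+\dots+j_k\le K}P_{A,k}(Z_{1,j_1},\dots,Z_{k,j_k}).\tag{3.1}$$
Write $[Q]$ for $Q$ truncated at $\pm64^K\varepsilon$. The estimator is
$$\hat\theta_T=\frac\ell T\sum_{b\ge b_0}\int_\Omega\Big\{\Phi(A_b)+\langle G_{A_b},I_b-A_b\rangle+[Q_b]\Big\}d\omega+\frac{T_1}T\hat\theta_{T_1}.\tag{3.2}$$
Here $T_1=(b_0-1)\ell$, and $\hat\theta_{T_1}$ is the same estimator applied to $X_1,\dots,X_{T_1}$. Below a fixed sample size the estimator is zero.

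The restriction on $j_1+\dots+j_k$ in (3.1) yields the exact logarithmic factor. Fine increments have small means and large variances, so only a few of them may enter any one product. Taylor expansions on independent subsamples are used by Koltchinskii and Li (2023). Pilots computed from the past are used by Luedtke and van der Laan (2016) and Mies (2023). The majority rule is as in Hsu and Sabato (2016).

### 3.3 Direct and inverse theorems

The first result holds in any dimension.

**Theorem 3.1.** *Under Assumption 3.1,*
$$\sup_{\mathcal P_T(\mathcal K,R)}\mathbb E|\hat\theta_T-\theta_\Phi|\le C(T^{-1/2}+\varepsilon_T).$$

Now let $\mathcal H=\mathbb R^n$ and $\mathcal K_R=\{A:R^{-1}I\le A\le RI\}$. Write $\mathcal R_T(R)=\mathcal R_T(\Phi;\mathcal K_R,R)$, and define the modulus of smoothness
$$\mu_R(x)=\sup\big\{|\Phi(A+H)+\Phi(A-H)-2\Phi(A)|:\ A\pm H\in\mathcal K_R,\ |H|\le x\big\}.$$
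Our main result has the form of the Jackson and Bernstein theorems of approximation theory, with the minimax risk in place of the approximation error.

**Theorem 3.2.** *Let $\Phi$ be locally Lipschitz on the positive definite Hermitian $n\times n$ matrices. For every $R$ there are $R'$ and $C$ such that, for all large $T$,*
$$\mathcal R_T(R)\le C\big\{T^{-1/2}+\mu_{2R}(\delta_T)\big\},\tag{3.3}$$
$$\mu_R(\delta_T)\le C\Big\{T^{-1/2}+\delta_T^2\sum_{2\le2^j\le T}\delta_{2^j}^{-2}\,\mathcal R_{2^j}(R')\Big\}.\tag{3.4}$$

The sequence $\delta_{2^j}^{-2}2^{-j/2}$ grows geometrically, and $T^{-1/2}=\delta_T^{1+1/s}(\log T)^{1/2+1/s}$. We therefore obtain the following criterion.

**Corollary 3.1.** *We have $\mathcal R_T(R)=O(T^{-1/2})$ for every $R$ if and only if, for every $R$,*
$$\mu_R(x)=O\big(x^{1+1/s}\log^{1/2+1/s}(1/x)\big)\qquad(x\to0).\tag{3.5}$$

In the same way, let $a_T=T^{-a}(\log T)^{a'}$ be any rate no faster than $T^{-1/2}$. Then the risks are $O(a_T)$ for every $R$ exactly when $\mu_R(\delta_T)=O(a_T)$ for every $R$.

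### 3.4 Minimax rates for measures of model deviation

For distances to a structural class, no intermediate rates occur.

**Theorem 3.3.** *Let $\mathcal M$ be any nonempty closed set of Hermitian $n\times n$ matrices, and let $\Phi=\Phi_{\mathcal M}$.*

- *(a) If every positive definite matrix has a unique nearest point in $\mathcal M$, then $\mathcal R_T(R)=O(T^{-1/2})$ for every $R$.*
- *(b) Otherwise, $\mathcal R_T(R)\asymp\delta_T$ for all large $R$.*

**Remark 3.1.** Convex classes fall under (a), and the constraint $\operatorname{rank}\le d$ with $1\le d<n$ falls under (b). Separability falls under (a), although it is not convex. Indeed, for $A>0$ the map $B\mapsto\operatorname{Tr}_2(A(I\otimes B))$, where $\operatorname{Tr}_2$ is the partial trace, sends nonzero $B\ge0$ to positive definite matrices. So does its adjoint. By the Perron–Frobenius theorem for cones, its largest singular value $\tilde\sigma_1(A)$ is simple, so the nearest Kronecker product is unique.

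We now return to function-valued processes.

**Theorem 3.4.**

- *(a) Suppose that each Hilbert space involved has dimension at least $d+1$, possibly infinite. For each of the three measures $s_d$ in Section 2.2 and all large $R$, the minimax risk over $\mathcal P_T(\mathcal K_{d,R},R)$ is of exact order $\delta_T$.*
- *(b) Let $\dim\mathcal H=\infty$ and $\Phi=\varphi(\lambda_1,\dots,\lambda_d)$, with $\varphi$ locally Lipschitz on $(0,\infty)^d$. Then $\mathcal R_T(\Phi;\mathcal K_{d,R},R)=O(T^{-1/2})$ for every $R$ if and only if, for every $n\ge d$, the restriction of $\Phi$ to $n\times n$ matrices satisfies (3.5) for every $R$.*

**Remark 3.2 (scope).** All lower bounds already hold for Gaussian processes. The estimator uses $s$, $R$ and $\mathcal K$, and (3.1) is designed to identify the rate rather than for moderate samples. For general integrands in infinite dimension we have only the sufficient condition of Theorem 3.1. The square root distance from stationarity is not of the form (1.1) and is not covered.

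**Remark 3.3 (normalization).** Van Delft and Dette (2024) use $M$ windows of length $N$, a bandwidth $b_f\to0$ and the normalization $(MNb_f)^{1/2}$. The argument of Lemma A.1 shows that integrating their estimator over a frequency band, against a bounded Hilbert–Schmidt weight, gives variance $O(1/(MN))$. Their normalization therefore appears too small for a nondegenerate limit on a band of positive length. We use none of their limit theorems.

## 4. Statistical consequences

Theorem 3.4 does not prevent one-sided inference, a distinction familiar from Donoho (1988). Suppose that $\Phi:\mathbb S\to\mathbb R$ is Lipschitz on bounded sets and that $\Phi+\Lambda|\cdot|^2$ is convex for some $\Lambda\ge0$. With $\eta=\rho\log T$, define
$$A^\circ=\arg\min_B\Big\{\Phi(B)+\Lambda|B|^2+\frac{|B-A|^2}{2\eta}\Big\},\qquad G_A=\frac{A-A^\circ}\eta-2\Lambda A^\circ .$$
Let $\check\theta_T$ be (3.2) with the integrand replaced by $\Phi(A_b^\circ)+\langle G_{A_b},I_b-A_b^\circ\rangle$. Define the self-normalizer
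$$\hat V^2=\frac{\ell^2}{T^2}\sum_{b\ge b_0}\Big(\int_\Omega\langle G_{A_b},I_b-A_b\rangle\, d\omega\Big)^2 .$$

**Theorem 4.1.** *Consider any sequence of processes in $\mathcal P_T(\mathcal K,R)$ along which $T\hat V^2$ is bounded away from zero in probability. Then $\hat V=O_P(T^{-1/2})$, and the following hold.*

- *(a) There are random variables $0\le B_T=O_P(\eta)$ such that $(\check\theta_T-\theta_\Phi+B_T)/\hat V\xrightarrow{\mathcal D}N(0,1)$.*
- *(b) If $\Phi$ has a uniformly Lipschitz gradient on the balls of some fixed radius centred in $\mathcal K$, then one may take $B_T=0$.*
- *(c) In the setting of Theorem 3.2, without convexity, suppose that (3.5) holds with $o$ in place of $O$. Then $(\hat\theta_T-\theta_\Phi)/\hat V\xrightarrow{\mathcal D}N(0,1)$, where both statistics use the coefficients from the proof of (3.3).*

Consider the hypotheses
$$H_0:s_d\le v\qquad\text{versus}\qquad H_1:s_d>v .$$
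For principal components, $H_0$ states that $\theta_\Phi\le0$ for the convex function $\Phi(A)=\sup_\Pi\operatorname{Tr}(\Pi A)-v\operatorname{Tr}A$. The supremum is over orthogonal projections of rank at most $d$. Reject $H_0$ if
$$\check\theta_T>z_{1-\alpha}\hat V,$$
where $z_{1-\alpha}$ is the standard normal quantile.

Along the sequences of Theorem 4.1, this test has asymptotic level at most $\alpha$, whatever the multiplicities. Its power tends to one if $s_d-v\gg\eta$. If $\lambda_d-\lambda_{d+1}$ is bounded below on the range of $F$, the eigenprojector is locally Lipschitz there. The proof of (b) then shows that the same test is exact at $s_d=v$ and consistent for $s_d-v\gg T^{-1/2}$.

Separable components are treated with $\Phi=\sum_{j\le d}\tilde\sigma_j^2-v\|\cdot\|_{S_2}^2$. The choice $\Phi=-\Phi_{\mathcal M}$, $\Lambda=1$, gives an upper confidence bound for the deviation from any structural class in any dimension.

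## Appendix A. Preliminaries and moment inequalities

Put $Y_t=\mathbb E[X_t^{(t/T)}\mid\epsilon_t,\dots,\epsilon_{t-m}]$ and $\nu(k)=R(1+k)^{-2}1_{k\ge0}$. Definition 2.1 and Burkholder's inequality in Hilbert space give
$$\|Y_t\|_p\le C,\qquad\|X_t-Y_t\|_p\le R/T+Cm^{-2}\le CT^{-0.8},\qquad\|Y_t-Y_{t,\{r\}}\|_p\le\nu(t-r).\tag{A.1}$$
A prime on a block statistic or local estimator means that it is computed from $Y$. Primed statistics of block $b$ depend only on the $\epsilon_t$ with $(b-1)\ell<t\le b\ell$, so they are independent across blocks.

The next lemma follows the method of Liu and Wu (2010).

**Lemma A.1.** *Let $S=\sum_{t\in J_b}\sum_{k=0}^L\langle M_kY_{t+k},Y_t\rangle$ with bounded operators $M_k$, or $S=\sum_{t\in J_b}\sum_{k=0}^LM_kY_{t+k}\otimes Y_t$ with scalars $M_k$. Put $M^2=\sum_k\|M_k\|^2$. Then $\|S-\mathbb ES\|_{p/2}\le CM\sqrt\ell$.*

*Proof.* Let $\mathsf P_r=\mathbb E[\cdot\mid\epsilon_t,t\le r]-\mathbb E[\cdot\mid\epsilon_t,t<r]$. Write $Y_t=\sum_j\mathsf P_{t-j}Y_t$ and apply Burkholder's inequality for each $j$. This bounds the $L^p$-norm of any sum $\sum_kM_kY_{t\pm k}$ by $CM$, and likewise with adjoints.

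Expand $S-S_{\{r\}}$ by changing one factor at a time. Each difference $Y_t-Y_{t,\{r\}}$ is then paired with such a linear sum. By Hölder's inequality,
$$\|\mathsf P_rS\|_{p/2}\le\|S-S_{\{r\}}\|_{p/2}\le CM\sum_{(b-1)\ell<t\le b\ell}\nu(t-r).$$
The squares of the right-hand side sum over $r$ to at most $CM^2\ell$. Apply Burkholder's inequality once more. ∎

**Lemma A.2.** *Write $F=F_{u_b,\omega}$. The following bounds are uniform.*

- *(a) $\mathbb E\int|I_b-I_b'|^2d\omega+\int|\mathbb EI_b'-F|^2d\omega\le CT^{-1.1}$.*
- *(b) For deterministic $G:\Omega\to\mathbb S$,*
$$\Big\|\int_\Omega\langle G,I_b'-\mathbb EI_b'\rangle\, d\omega\Big\|_{p/2}\le C\ell^{-1/2}\Big(\int_\Omega|G|^2\Big)^{1/2}.$$
- *(c) For $\hat F=\hat F_{q,j}$, and for $\hat F=\tilde F_q$ with $j=0$,*
$$|\mathbb E\hat F'-F|\le C\rho4^{-j},\qquad\|\hat F'-\mathbb E\hat F'\|_2\le C\rho2^j,\qquad\|\hat F-\hat F'\|_2\le C\rho2^jT^{-0.3}.$$
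- *(d) For some constant $C_1$, $\ \mathbb P(|A_b(\omega)-F|>C_1\rho)\le CT^{-0.55}$.*

*Proof.* By (A.1) and Definition 2.1(i),
$$\|\hat C_{b,k}-\hat C'_{b,k}\|_2\le CT^{-0.8},\qquad|\mathbb E(Y_{t+k}\otimes Y_t)-C_k^{(t/T)}|\le C(T^{-0.8}+k/T).\tag{A.2}$$

(a) The lags beyond $L$ contribute $O(L^{-2})$ to $F$ in $L^2(d\omega)$. Moving from $t/T$ to $u_b$ changes $F$ by $O(\ell/T)$. Parseval's identity thus gives the bound $C(LT^{-1.6}+L^3T^{-2}+L^{-4}+\ell^2T^{-2})$.

(b) The integral is $|J_b|^{-1}(S-\mathbb ES)$, with $S$ of the first type in Lemma A.1. The $M_k$ are obtained from the Fourier coefficients of $G1_\Omega$, so $M^2\le C\int_\Omega|G|^2$.

(c) Let $g=2^{-j}h$. The choice of $K$ ensures $g\ge T^{-1/(2s+1)}$. The fit uses $N\asymp gT/(K_0\ell)$ equally spaced blocks. Its weights are $O(1/N)$ and reproduce polynomials of degree below $s$. The lag window acts as convolution, at scale $g$, with a Schwartz kernel of integral one whose higher moments vanish.

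Taylor's formula and (A.2) therefore bound the bias by
$$C(g^s+g^{-1}T^{-0.8}+g^{-2}/T+\ell/T)\le Cg^s\le C\rho4^{-j}.$$
By Lemma A.1 and independence, the variance is at most $C/(Ng\ell)\le C\rho^24^j$. Finally, $\|\hat F-\hat F'\|_2\le Cg^{-1}T^{-0.8}$, and $h^{-1}\le\rho T^{1/2}$.

(d) By (c), each $\tilde F_q'$ lies within $C\rho$ of $F$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them do, except with probability $e^{-K_0/8}\le1/T$. Also $\max_q|\tilde F_q-\tilde F_q'|\le\rho$, except with probability $CK_0T^{-0.6}$. Outside these events, balls of radius $O(\rho)$ around $F$ and around $A_b(\omega)$ both contain a majority of the $\tilde F_q$, so they intersect. ∎

## Appendix B. Proof of Theorem 3.1

**Step 1: decomposition.** Write $A=A_b(\omega)$, $F=F_{u_b,\omega}$, and
$$r_b(\omega)=\Phi(F)-\Phi(A)-\langle G_A,F-A\rangle,\qquad\xi_b=\int_\Omega\langle G_A,I_b'-\mathbb EI_b'\rangle\, d\omega .$$
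Use Lemma A.2(a) and a Riemann approximation with error $O(\ell/T)$. The first term of (3.2), minus $\int_{T_1/T}^1\int_\Omega\Phi(F_{u,\omega})\,d\omega\,du$, then equals
$$\frac\ell T\sum_b\xi_b+\frac\ell T\sum_b\int_\Omega([Q_b]-r_b)\,d\omega+O_{L^1}(T^{-0.55}).\tag{B.1}$$

The pilot is measurable with respect to $\mathcal A_b=\sigma(\epsilon_t:t\le T(u_b-2h))$. The variables $I_b'$ and $\hat F'_{q,j}$ are independent of $\mathcal A_b$. The $\xi_b$ are martingale differences, and $\mathbb E\xi_b^2\le C/\ell$ by Lemma A.2(b). So the first sum in (B.1) has $L^2$-norm $O(T^{-1/2})$.

**Step 2: conditional moments of the correction.** Define $Z'_{q,j}$ and $Q'$ from the $\hat F'_{q,j}$, keeping the actual pilot $A$. Condition on $\mathcal A_b$ and work on the event $E=\{|A-F|\le C_1\rho\}$. The families $(Z'_{q,j})_j$ are then independent across $q$.

Let $z_{q,j}$ be their conditional means, and put $z_{q,K+1}=F-A-\sum_{j\le K}z_{q,j}$. By Lemma A.2(c), there is $C_2\ge C_1$, not depending on $D$, such that
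$$|z_{q,j}|\le C_2\rho4^{-j}\quad(j\le K+1),\qquad\mathbb E\big[(|Z'_{q,j}|+\rho)^2\mid\mathcal A_b\big]^{1/2}\le C_2\rho2^j\quad(j\le K).$$
Fix $D=\max(1,4C_2/\gamma)$. Since $\rho/\delta=\log T$, we have for large $T$
$$\sum_k\|P_{A,k}\|(2C_2\rho)^k\le\varepsilon\,T^{2C_2/D}\le\varepsilon2^K.\tag{B.2}$$

For $k\le K$, expand $P_{A,k}(F-A,\dots,F-A)$ by inserting $\sum_jz_{q,j}$ in its $q$th argument. Write $|\mathbf j|=j_1+\dots+j_k$. The terms with $|\mathbf j|\le K$ add up to $\mathbb E[Q'\mid\mathcal A_b]$.

For the other terms, $4^{-|\mathbf j|}\le2^{-K}2^{-|\mathbf j|}$, so they contribute at most $2^{-K}\|P_{A,k}\|(2C_2\rho)^k$. The same bound holds for the whole $k$th term when $k>K$. Hence (B.2) and Assumption 3.1 give
$$|\mathbb E[Q'\mid\mathcal A_b]-r_b|\le2\varepsilon\quad\text{on }E.\tag{B.3}$$

Next, let
$$W=\sum_{k=2}^K\|P_{A,k}\|\sum_{|\mathbf j|\le K}\prod_{q=1}^k(|Z'_{q,j_q}|+\rho)\ \ge\ |Q'|.$$
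For $|\mathbf j|\le K$ we have $2^{|\mathbf j|}\le4^K2^{-|\mathbf j|}$. Minkowski's inequality, independence and (B.2) give $\mathbb E[W^2\mid\mathcal A_b]^{1/2}\le8^K\varepsilon$ on $E$. Truncation at $64^K\varepsilon$ therefore changes the conditional mean of $Q'$ by at most $\varepsilon$. Using (B.3), Lemma A.2(d), $|r_b|\le C$ and $64^K\le T^{6\gamma}$, we obtain
$$\big\|\mathbb E[[Q']\mid\mathcal A_b]-r_b\big\|_1\le C(\varepsilon+T^{-0.55}).\tag{B.4}$$

**Step 3: return to the data and average.** By Lemma A.2(c), all $|Z_{q,j}-Z'_{q,j}|$ are at most $\rho T^{-0.1}$, except with probability $CK^24^KT^{-0.4}$. When they are, multilinearity gives $|Q-Q'|\le T^{-0.1}W$. Consequently,
$$\|[Q]-[Q']\|_1\le T^{-0.1}8^K\varepsilon+C64^K\varepsilon\,(K^24^KT^{-0.4}+T^{-0.55})\le C\varepsilon .\tag{B.5}$$

The variables $\int_\Omega([Q_b']-\mathbb E[[Q_b']\mid\mathcal A_b])\,d\omega$ are bounded by $C64^K\varepsilon$. They are uncorrelated when $|u_b-u_{b'}|\ge2h$. Their average thus has $L^2$-norm at most $C\sqrt h\,T^{6\gamma}\varepsilon\le C\varepsilon$. With (B.4) and (B.5), this bounds (B.1) in $L^1$ by $Ca_T$, where $a_T=T^{-1/2}+\varepsilon_T$.

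**Step 4: the initial segment.** With the approximating family $X^{(uT_1/T)}$, the sample $X_1,\dots,X_{T_1}$ belongs to $\mathcal P_{T_1}(\mathcal K,R)$. The maximal risk $e_T$ of (3.2) therefore satisfies
$$e_T\le Ca_T+(T_1/T)e_{T_1}.$$
Since $T_1/T\le4h\to0$ and $\beta<1$, we have $(T_1/T)a_{T_1}=o(a_T)$. Induction gives $e_T\le Ca_T$. In particular, the initial segment contributes $o(a_T)$. ∎

## Appendix C. Lower bounds and proof of Theorem 3.2

Let $E_N(\phi;r)$ be the error of best uniform approximation of $\phi$ on $[-r,r]$ by polynomials of degree at most $N$. We use the following classical facts (see DeVore and Lorentz, 1993).

- **Bernstein's inequalities.** A polynomial of degree $N$ bounded by one on $[-r,r]$ has $k$th derivative at most $C(N/r)^k$ on $[-r/2,r/2]$, for $k=1,2$. A bounded function $f$ with Fourier support in the ball of radius $1/x$ satisfies $\|\partial_vf\|_\infty\le|v|\,\|f\|_\infty/x$.
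- **Scaling.** A second modulus of smoothness on a convex set satisfies $\mu(tx)\le(1+t)^2\mu(x)$.
- **Duality.** For continuous $\phi$ there are two probability measures on $[-r,r]$ with equal moments up to order $N$ whose integrals of $\phi$ differ by $2E_N(\phi;r)$.

### C.1 A lower bound for an arbitrary integrand

**Lemma C.1.** *Let $\mathcal H=\mathbb R^n$ and $R\ge1$. There are constants $R_1,c_0,C_0$ such that the following holds for large $T$, uniformly in $A\in\mathcal K_R$ and $|V|=1$. Put $r_T=c_0\rho_T$ and $N_T=\lceil C_0\log T\rceil$. There is a family of Gaussian processes in $\mathcal P_T(\mathcal K_{R_1},R_1)$ over which, for any continuous $\Phi$, every estimator of $\theta_\Phi$ has maximal risk at least*
$$cE_{N_T}(\phi;r_T)-Ch\sup_{|x|\le r_T}|\phi(x)-\phi(0)|,\qquad\text{where }\phi(x)=\Phi(A+xV).$$
*If $A$ and $V$ are real, the spectra take values in $\{A+xV:|x|\le r_T\}$.*

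*Proof.* **Step 1: the spectra.** Choose a closed interval $\Omega_0\subset\Omega\cap(0,\pi)$ of positive length. Choose a smooth odd $2\pi$-periodic function $\varsigma$ with $|\varsigma|\le1$ and $\varsigma=1$ on $\Omega_0$. Then $F^0_\omega=\operatorname{Re}A+\mathrm i\varsigma(\omega)\operatorname{Im}A$ is a convex combination of $A$ and $\bar A$, so it lies in $\mathcal K_R$.

Fix $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$ and $\psi=1$ on a set of measure at least $0.9$. Take a grid of $n_T\asymp h^{-2}$ squares of side $h$ in $[0,1]\times\Omega_0$, with lower left corners $(v_i,w_i)$. Put $\psi_i(u)=\psi((u-v_i)/h)$ and $\chi_i(\omega)=\psi((\omega-w_i)/h)$, the latter extended periodically. For $x\in[-r_T,r_T]^{n_T}$, define
$$F^x_{u,\omega}=F^0_\omega+\sum_ix_i\psi_i(u)^2\{\chi_i(\omega)V+\chi_i(-\omega)\bar V\}.$$
The derivatives of the sum up to order $s$ are bounded by $Cc_0$, and $F^x$ takes values in $\mathcal K_{2R}$.

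**Step 2: causal processes with these spectra.** Let $\mathcal W$ be the space of functions $a=\sum a_ke^{-\mathrm ik\omega}$ with real matrix coefficients and norm $(\sum(1+|k|)^4\|a_k\|_{S_2}^2)^{1/2}$. It is a Banach algebra up to a constant, and it embeds in $L^\infty$.

Put $\tau=1/(2R)$. Let $P$ be a Fourier partial sum of $(F^0-\tau I)^{1/2}$ of a large fixed degree $q$, and let $c_0$ be small. Then
$$H_u=\tau^{-1}(F^x_u-PP^*)-I$$
is as small in $\mathcal W$ as we wish, uniformly in $A,V,x,u$.

Let $\Pi_+$ keep the terms with $k>0$ and half of the constant term. The map $a\mapsto\Pi_+(H_u-aa^*)$ is a contraction of a small ball in $\mathcal W$. Its fixed point $a_u$ satisfies $(I+a_u)(I+a_u)^*=I+H_u$. Subtracting two fixed point equations gives
$$\|a_u-a_v\|_{L^2}\le C\|H_u-H_v\|_{L^2}\le C|u-v|.$$

Let $X^{(u)}$ be standard Gaussian noise in $\mathbb R^{2n}$ passed through the causal filter $\sqrt{2\pi}\,(e^{-\mathrm iq\omega}P,\ \sqrt\tau(I+a_u))$. It has spectrum $F^x_u$. The process $X_t=X_t^{(t/T)}$ satisfies Definition 2.1 for a suitable $R_1$.

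Let $\Gamma^x$ be the covariance matrix of $(X_1,\dots,X_T)$. Let $\Gamma^\circ$ be the symmetric matrix whose $(t,t-k)$ block, for $k\ge0$, is $C_k^{(t/T)}$. Corresponding blocks differ by at most $Ck/T$.

If $f_j(u)$ are the filter coefficients, the $(t,t-k)$ block of $\Gamma^x$ is $\sum_jf_{j+k}(t/T)f_j((t-k)/T)^\top$, and $\sup_u\|f_j(u)\|\le C(1+j)^{-2}$. For fixed $t$, Minkowski's inequality shows that the squared norms of the blocks with $k>L$ sum to $O(L^{-4})$, in both matrices. Therefore
$$\|\Gamma^x-\Gamma^\circ\|_{S_2}^2\le CT(L^3T^{-2}+L^{-4})\to0.\tag{C.1}$$

**Step 3: reduction to independent cells.** Let $N=\lceil2Th\rceil$ and $\omega_l=2\pi l/N$, $0\le l<N$. Take independent circular complex Gaussian vectors $\zeta_{il}$ with covariance $\tau I+x_iV$. Put
$$X_t^*=U_t+\sum_{i,l}\psi_i(t/T)\Big(\frac{2\pi\chi_i(\omega_l)}N\Big)^{1/2}\,2\operatorname{Re}(e^{\mathrm i\omega_lt}\zeta_{il}),$$
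where $U$ is an independent centred Gaussian vector that we now specify.

At $x=0$, the covariance $\Xi$ of the sum is block diagonal over the time strips of the grid. Each block is a principal submatrix of a circulant with eigenvalues in $[0,2\pi\tau]$, multiplied on both sides by a contraction. The Toeplitz covariance $\Gamma^0$ of $F^0$ is at least $4\pi\tau I$. We give $U$ the covariance $\Gamma^0-\Xi\ge2\pi\tau I$, which does not depend on $x$.

Let $\Gamma^*$ be the covariance of $X^*$. In a given strip, with time profile $\psi_i$, let
$$g_k=\int_{-\pi}^{\pi} e^{\mathrm ik\omega}\sum_{i'\text{ in the strip}}x_{i'}\{\chi_{i'}(\omega)V+\chi_{i'}(-\omega)\bar V\}\,d\omega .$$
Then $\sum_k(1+|k|)^4\|g_k\|^2\le C$. For $t$ in this strip, the $(t,t-k)$ blocks of $\Gamma^\circ-\Gamma^0$ and $\Gamma^*-\Gamma^0$ are, respectively,
$$\psi_i(t/T)^2g_k\qquad\text{and}\qquad\psi_i(t/T)\,\psi_i((t-k)/T)\sum_{j\in\mathbb Z}g_{k+jN}.$$
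The second vanishes unless $k\le N/2$, and then the terms with $j\ne0$ sum to $O(N^{-2})$. Since $|\psi_i'|\le C/h$,
$$\|\Gamma^*-\Gamma^\circ\|_{S_2}^2\le CT\{N^{-3}+(Th)^{-2}\}\to0.$$
Together with (C.1) and $\Gamma^*\ge2\pi\tau I$, this shows that the Kullback–Leibler divergence between the laws of $X$ and $X^*$ tends to zero, uniformly in $x$. So does their total variation distance.

**Step 4: moment matching.** We have $\theta_\Phi(F^x)=\text{const}+h^2\sum_i\Psi(x_i)$, where
$$\Psi(y)=\int_0^1\!\!\int_0^1\phi\big(y\psi(v)^2\psi(v')\big)\,dv\,dv'.$$
The functional $E_{N_T}(\cdot\,;r_T)$ is a seminorm. It does not increase under $\phi\mapsto\phi(t\,\cdot)$ for $0\le t\le1$. Hence
$$E_{N_T}(\Psi;r_T)\ge(0.81-0.19)\,E_{N_T}(\phi;r_T).$$

Let $\pi_0,\pi_1$ be the measures given by duality for $\Psi$, and draw the $x_i$ independently from one of them. The two prior means of $\theta_\Phi$ differ by $\Delta\ge cE_{N_T}(\phi;r_T)$. Both prior standard deviations are at most $\sigma=Ch\sup_{|y|\le r_T}|\phi(y)-\phi(0)|$.

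Cell $i$ involves $N_i\le CTh^2$ of the vectors $\zeta_{il}$. Let $\mathcal L_y$ be their likelihood ratio at $x_i=y$ against $x_i=0$. A Gaussian integral gives
$$\mathbb E_0[\mathcal L_y\mathcal L_{y'}]=\det(I-yy'V^2/\tau^2)^{-N_i}=\sum_kc_k(yy')^k,\qquad c_k\ge0.$$
The moments agree up to order $N_T$, and $Th^2\rho^2=\log T$. Therefore, for large $C_0$,
$$\mathbb E_0\Big(\int\mathcal L_y\,d(\pi_1-\pi_0)\Big)^2\le4\sum_{k>N_T}c_kr_T^{2k}\le4e^{-N_T}\det(I-er_T^2V^2/\tau^2)^{-N_i}\le4T^{-2}.$$
Summing over cells, the two mixture laws of $(\zeta_{il})$ are within $n_T/T\to0$ in total variation. By Step 3, the distance between the two mixture laws of $X$ also tends to zero.

An estimator with maximal risk $e$, thresholded midway between the prior means, gives a test whose two error probabilities sum to at most $4(e+\sigma)/\Delta$. This sum is at least $1/2$ for large $T$. Hence $e\ge\Delta/8-\sigma$. ∎

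**Lemma C.2.** *Suppose that $\phi$ is Lipschitz near zero and $|\phi(y)+\phi(-y)-2\phi(0)|\ge\kappa y$ for some $\kappa>0$ and all small $y>0$. Then the bound in Lemma C.1 is at least $c\delta_T$.*

*Proof.* Let $P$ attain $E=E_{N_T}(\phi;r_T)$, and put $y=c_1r_T/N_T$. The polynomial $P(\cdot+y)-P$ is bounded by $Cy+2E$ on $[-r_T/2,r_T/2]$. Comparing its values at $0$ and $-y$ by Bernstein's inequality gives
$$\kappa y\le4E+Cc_1(y+E).$$
For small $c_1$ it follows that $E\ge cy\asymp\delta_T$. The subtracted term in Lemma C.1 is $O(h\rho)=o(\delta_T)$. ∎

### C.2 Proof of (3.3)

**Lemma C.3.** *Let $f$ be Lipschitz on a finite-dimensional Euclidean space, with second modulus of smoothness $\mu$. For every $x>0$ there is an entire function $f_x$ such that, on the real space,*
$$|f-f_x|\le C\mu(x),\qquad|\nabla f_x|\le C,\qquad\|\nabla^kf_x\|\le C\mu(x)x^{-k}\quad(k\ge2).$$

*Proof.* Let $\kappa$ be a real even Schwartz function with integral one and Fourier support in the unit ball. Put $f_x(z)=\int f(z-xy)\kappa(y)\,dy$. Symmetrizing in $y$ and using the scaling inequality gives the first bound. The second follows from the Lipschitz property.

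The second derivatives of $\kappa$ are even and have integral zero. The same symmetrization therefore gives the case $k=2$. Bernstein's inequality gives the cases $k>2$. ∎

Let $\chi$ be smooth, equal to one on $\mathcal K_R$, and supported in the interior of $\mathcal K_{2R}$. Since $\Phi$ is locally Lipschitz, the modulus of $f=\chi\Phi$ satisfies $\mu(x)\le C(\mu_{2R}(x)+x^2)$ for small $x$.

Take $G_A=\nabla f_{D\delta}(A)$ and $P_{A,k}=\nabla^kf_{D\delta}(A)/k!$. Then Assumption 3.1 holds with $\varepsilon_T=\mu(\delta_T)+\delta_T^2$. Its growth condition follows from the scaling inequality, with any $\beta\in(s/(s+1),1)$. Theorem 3.1 gives (3.3). ∎

### C.3 Proof of (3.4)

Fix $A\in\mathcal K_R$ and $|V|=1$. Let $a$ be the slope of the chord of $\phi$ over $[-r_T,r_T]$, so that $|a|\le C$.

The difference between $\phi$ and its chord is at most $\mu_{2R}(r_T)$ in absolute value. To see this, take the second difference at a point where the absolute difference is largest, with step reaching the nearer endpoint.

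By Theorem 3.1, subtracting $a\langle V,\cdot\rangle$ from $\Phi$ changes the risk by at most $CT^{-1/2}$. Applying Lemma C.1 to the resulting integrand gives
$$E_{N_T}(\phi;r_T)\le e_T:=C\big\{\mathcal R_T(R_1)+T^{-1/2}+h_T\,\mu_{2R}(\rho_T)\big\}.\tag{C.2}$$

We now use Bernstein's telescoping argument. For $j$ at least some fixed $j_0$, let $P_j$ be the best polynomial for $T=2^j$. On $[-r_{2^{j+1}},r_{2^{j+1}}]$ we have $|P_{j+1}-P_j|\le e_{2^j}+e_{2^{j+1}}$. On the middle half of that interval, therefore,
$$|P_{j+1}''-P_j''|\le C\delta_{2^j}^{-2}(e_{2^j}+e_{2^{j+1}}).$$
Let $2^J\le T<2^{J+1}$ and $0<y\le\delta_T$. Then
$$|\phi(y)+\phi(-y)-2\phi(0)|\le4e_{2^J}+y^2\sup_{[-y,y]}|P_J''|.$$
Summing over $j$ and taking the supremum over $A$ and $V$, we get
$$\mu_R(\delta_T)\le C\delta_T^2\Big(1+\sum_{j=j_0}^J\delta_{2^j}^{-2}e_{2^j}\Big).\tag{C.3}$$

It remains to remove the last term of (C.2). Denote the braces in (3.4) by $S_T(R')$. The Lipschitz property gives $h_T\mu_{2R}(\rho_T)\le C(\log T/T)^{1/2}$. So (C.3) first yields
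$$\mu_R(\delta_T)\le C(\log T)^{1/2}S_T(R_1).$$
Apply this with $2R$ in place of $R$ and use the scaling inequality. For some $R'\ge R_1$,
$$\mu_{2R}(\rho_T)\le C(\log T)^{5/2}S_T(R').$$
The sequence $\delta_T^{-2}S_T(R')$ is nondecreasing, and $\sum_jh_{2^j}j^{5/2}<\infty$. Inserting the last bound into (C.2) and (C.3) therefore gives $\mu_R(\delta_T)\le CS_T(R')$. ∎

## Appendix D. Proofs of the statements in Sections 3.4 and 4

### D.1 Proof of Theorem 3.3

In this proof, norms and inner products are Hilbert–Schmidt.

(a) We use Theorem 4.8(6) of Federer (1959). It states the following. Suppose that $B_0\in\mathcal M$ and that
$$t^*=\sup\{t:B_0\text{ is the unique nearest point to }B_0+tV\}$$
is positive and finite. Then $B_0+t^*V$ is not interior to the set of points that have a unique nearest point.

Let $A\in\mathcal K_R$ have nearest point $B_0$. The positive definite cone is open. Hence there is $t>0$, depending only on $R$ and $\mathcal M$, such that $B_0$ is also nearest to $B_0+(1+t)(A-B_0)$. This means that
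$$2(1+t)\langle A-B_0,B-B_0\rangle\le\|B-B_0\|^2\qquad\text{for all }B\in\mathcal M.$$
It follows that
$$\|A+H-B\|^2-\|A+H-B_0\|^2\ge\tfrac t{1+t}\|B-B_0\|^2-2\langle H,B-B_0\rangle\ge-\tfrac{1+t}t\|H\|^2.$$
Thus $\Phi_{\mathcal M}(A+H)=\|A+H-B_0\|^2+O(\|H\|^2)$, and $\mu_R(x)=O(x^2)$. Apply (3.3).

(b) The upper bound follows from (3.3), since $\mu_{2R}(x)\le Cx$. Let $A>0$ have distinct nearest points $B_1,B_2$, and let $V$ be a positive multiple of $B_1-B_2$. Comparing $A+yV$ with $B_1$ and $A-yV$ with $B_2$ gives
$$\phi(y)+\phi(-y)-2\phi(0)\le-2y\langle V,B_1-B_2\rangle+2y^2\|V\|^2.$$
Lemma C.2 applies. ∎

### D.2 Proof of Theorem 3.4

**Reduction to bounded dimension.** The nonzero singular values of $B$ are the positive eigenvalues of $\begin{pmatrix}0&B\\B^*&0\end{pmatrix}$. So on $\mathcal K_{d,R}$, each integrand is a Lipschitz function of the $d$ largest eigenvalues of at most three operators $\mathcal DA$. Here $\mathcal D$ is a bounded linear map into the self-adjoint Hilbert–Schmidt operators, and $\lambda_d(\mathcal DA)\ge1/R$.

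Let $\Pi$ be the spectral projection of $\mathcal DA$ for the eigenvalues above $1/(2R)$. Its rank is at least $d$ and is bounded uniformly in $A$. For $|B-A|\le D\rho$, let $B_{ij}$ be the blocks of $\mathcal DB$ with respect to $\Pi$. Then
$$\|B_{12}\|\le C\rho,\qquad B_{22}\le\big(\tfrac1{2R}+C\rho\big)I,\qquad\lambda_d(B_{11})\ge\tfrac1R-C\rho,$$
and
$$\mathcal DB\le\big(B_{11}+4R\|B_{12}\|^2I\big)\oplus\big(B_{22}+\tfrac1{4R}I\big).$$
For large $T$, the $d$ largest eigenvalues on the right come from the first block. The min–max principle gives
$$0\le\lambda_j(\mathcal DB)-\lambda_j(B_{11})\le C\rho^2\qquad(j\le d).\tag{D.1}$$

**Part (a), upper bounds.** By (D.1), near $A$ the integrand agrees up to $O(\rho^2)$ with a Lipschitz function of the matrices $B_{11}$. These have bounded size and depend linearly on $B$. Extend this function to a globally Lipschitz one, and apply Lemma C.3 with $x$ a large multiple of $D\delta$. This verifies Assumption 3.1 with $\varepsilon_T=\delta_T$.

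The denominators of the two ratios are bounded away from zero. By Theorem 3.1 they can be estimated at the rate $T^{-1/2}$. Projecting the estimates onto their known ranges and dividing gives the upper bounds.

**Part (a), lower bounds.** Apply Lemma C.2 on a finite-dimensional subspace, with the following real matrices. The normalization of $V$ is immaterial.

- For principal components, take $A=I_{d+1}$ and $V=\operatorname{diag}(1,-1,0,\dots,0)$. Then $\phi(y)=d+|y|$, and the denominator is constant.
- For separable components, use the same matrices on the span of $e_j\otimes e_j$, $j\le d+1$. The $\tilde\sigma_j$ are then the diagonal entries, so $\phi(y)=d+2|y|+y^2$. The denominator is constant up to $O(\rho^2)=o(\delta_T)$.
- For coherence, take $A=\begin{pmatrix}I&I/2\\I/2&I\end{pmatrix}$ with blocks of size $\max(d,2)$. Let $V$ have a one in the $(1,1)$ position of each off-diagonal block and zeros elsewhere. Then $\phi(y)=\frac12+\max(y,0)$ if $d=1$, and $\phi(y)=\frac12+\min(y,0)$ if $d\ge2$.

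In each case the processes of Lemma C.1 belong to the stated class for large $R$.

**Part (b).** Every finite-dimensional class embeds in an infinite-dimensional class with a larger $R$. Necessity therefore follows from Corollary 3.1.

For sufficiency, take $\mathcal D$ to be the identity. Then $B_{11}\in\mathcal K_{4R}$, in one of finitely many dimensions. By (D.1) and the construction in Section C.2, Assumption 3.1 holds with $\varepsilon_T=T^{-1/2}$. ∎

### D.3 Proof of Theorem 4.1

The vector $(A-A^\circ)/\eta$ is a subgradient of $\Phi+\Lambda|\cdot|^2$ at $A^\circ$. By monotonicity of the subdifferential, its norm is at most that of any subgradient at $A$, and $A\mapsto A^\circ$ is nonexpansive. So on $\mathcal K$ we have $|A-A^\circ|\le C\eta$, and $A\mapsto G_A$ is bounded and $C/\eta$-Lipschitz.

Put $r=\Phi(F)-\Phi(A^\circ)-\langle G_A,F-A^\circ\rangle$. Convexity and the Lipschitz property give
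$$-\Lambda|F-A^\circ|^2\le r\le C|F-A^\circ|.$$
By Lemma A.2(d), $\mathbb Er_-=o(T^{-1/2})$ and $\mathbb Er_+=O(\eta)$. If the gradient is Lipschitz on a ball of fixed radius around $F$, as in (b), then also $\mathbb Er_+=o(T^{-1/2})$.

Let $B_T$ be the total contribution of $r_+$ over all levels of the recursion (3.2). Steps 1 and 4 of Appendix B give
$$\check\theta_T-\theta_\Phi+B_T=\frac\ell T\sum_b\xi_b+o_P(T^{-1/2}).\tag{D.2}$$
Here $0\le B_T=O_P(\eta)$, and $B_T=o_P(T^{-1/2})$ in case (b). In case (c), Appendix B gives (D.2) for $\hat\theta_T$ with $B_T=0$.

In all cases $\mathbb E|G_A-G_F|^2\to0$ uniformly, by Lemma A.2(d). For (a) and (b) this uses $\rho/\eta\to0$. For (c) it uses Lemma C.3 and $\varepsilon_T\delta^{-2}\rho\to0$.

Let $\xi_b^*$ be $\xi_b$ with $G_F$ in place of $G_A$. These variables are independent and centred. By Lemma A.2(b), $\sqrt\ell\,\xi_b^*$ is bounded in $L^{p/2}$, and the martingale differences $\xi_b-\xi_b^*$ have $L^2$-norm $o(\ell^{-1/2})$. We may therefore replace $\xi_b$ by $\xi_b^*$ in (D.2).

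By Lemma A.2(a) and (d), the $b$th integral in $\hat V^2$ differs from $\xi_b$ in $L^2$ by $O(\rho+T^{-0.275})=o(\ell^{-1/2})$. Since $p/2>2$, the law of large numbers gives
$$T\hat V^2=\sigma_T^2+o_P(1),\qquad\sigma_T^2=\frac{\ell^2}T\sum_b\mathbb E\xi_b^{*2}\le C.$$
The hypothesis on $\hat V$ implies $\liminf\sigma_T>0$. Lyapunov's central limit theorem completes the proof. ∎
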